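\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Char}{\mathbf{1}}
\newcommand{\cl}[1]{\overline{#1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On functions of the form $\Lip f$]{On $\Lip 1$ sets and\\ on functions of the form $\Lip f$}
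\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a continuous function $f\colon\R\to\R$, write
\[
 \Lip f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{|y-x|}.
\]
We characterize the sets whose characteristic function is of the form $\Lip f$. This solves a problem of Buczolich, Hanson, Maga and V\'ertesy. We also prove that no pointwise density condition characterizes these sets. Finally, we determine all functions $\Lip f$ up to a change of variable: $g\colon\R\to[0,\infty]$ equals $(\Lip f)\circ h$ for some continuous $f$ and some homeomorphism $h$ if and only if every set $\{g\ge c\}$ is $G_\delta$ and no set $\{g>c\}$ has an isolated point.
\end{abstract}
\maketitle

\section{Introduction}

By Stepanov's extension \cite{St} of the theorems of Lebesgue and Rademacher, a real function is differentiable at almost every point at which its difference quotients remain bounded. Two quantities are used to measure these quotients at a single point.

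\begin{definition}
The \emph{little} and the \emph{big Lipschitz derivative} of a continuous function $f\colon\R\to\R$ are
\begin{align*}
 \lip f(x)&=\liminf_{r\to0_+}\ \sup_{|y-x|\le r}\frac{|f(y)-f(x)|}{r},\\
 \Lip f(x)&=\limsup_{r\to0_+}\ \sup_{|y-x|\le r}\frac{|f(y)-f(x)|}{r}
 =\limsup_{y\to x}\frac{|f(y)-f(x)|}{|y-x|}.
\end{align*}
A set $E\subseteq\R$ is a \emph{$\lip1$ set}, or a \emph{$\Lip1$ set}, if $\Char_E=\lip f$, or $\Char_E=\Lip f$, respectively, for some continuous $f$.
\end{definition}

Both quantities equal $|f'|$ where $f$ is differentiable, but elsewhere they can be far apart. Z.~Balogh and M.~Cs\"ornyei \cite{BC} showed that Stepanov's theorem fails for $\lip$. Much of the later work concerns the sets on which these functions are infinite. The sets $\{\Lip f=\infty\}$ are exactly the $G_\delta$ sets \cite{BHRZ}, and B.~Hanson \cite{Ha} determined which of them occur when $\lip f$ is finite everywhere. The sets $\{\lip f=\infty\}$ are $F_{\sigma\delta}$, and all $F_\sigma$ sets occur \cite{BHRZ}. M.~Rmoutil and T.~Z\"urcher \cite{RZ}, whose paper is our starting point, proved that all $F_{\sigma\delta}$ sets of measure zero occur, even for monotone absolutely continuous $f$.

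Each of these results prescribes one level set. The question behind them is which \emph{functions} are Lipschitz derivatives. Z.~Buczolich, B.~Hanson, B.~Maga and G.~V\'ertesy \cite{BHMV1} raised it as a counterpart of the old problem of characterizing derivatives (see \cite{Br,Za}), and they proposed to begin with characteristic functions.

To describe their results, call a measurable set $E$ \emph{weakly dense} if every $x\in E$ lies in intervals $I_n$ with $|I_n|\to0$ and $|E\cap I_n|/|I_n|\to1$. Call it \emph{strongly one-sided dense} if
\[
 \lim_{r\to0_+}\frac{\max\{|E\cap(x-r,x)|,\ |E\cap(x,x+r)|\}}{r}=1\qquad\text{for all }x\in E.
\]
The $\lip1$ sets are exactly the countable unions of closed strongly one-sided dense sets \cite{BHMV2}. For $\Lip1$ sets a gap remained. Every $\Lip1$ set is a weakly dense $G_\delta$ set, but the converse fails \cite{BHMV1}. Every $G_\delta$ set of so-called uniform density type is $\Lip1$ \cite{BHMV1}, and again the converse fails \cite{BHMV3}. The paper \cite{BHMV1} also restates the equation $\Lip f=\Char_E$ in terms of the sets where $f'$ is $1$, $0$ and $-1$. The characterization of $\Lip1$ sets is the first of its open problems, and it is raised again in \cite{BHMV2}.

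We solve this problem here. We also solve the general problem for $\Lip$ up to a homeomorphic change of variable. The model for the second result is Maximoff's theorem \cite{Ma,Pr}, which says that the functions that become derivatives after such a change are the Darboux functions of Baire class one. For arbitrary functions and no change of variable, we obtain a sufficient condition (Proposition~\ref{P:main}) but not a characterization.

Two recent papers are close in subject. O.~Maslyuchenko and Z.~W\'ojcicki \cite{MW} studied the semicontinuity properties that Lipschitz derivatives must have. W\'ojcicki \cite{Wo} characterized the analogue of $\Lip1$ sets for the local Lipschitz constant; those sets are always closed.

\section{The main results and the ideas behind their proofs}

\begin{definition}\label{D:main}
Let $E\subseteq\R$ be measurable and let $\eps>0$.
\begin{enumerate}[(1)]
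\item An interval $I$ is \emph{$\eps$-full} (in $E$) if $|I\setminus E|<\eps|I|$. We put
\[
 \rho_\eps(x)=\inf\bigl(\{1\}\cup\{|I|\colon I\text{ is an open $\eps$-full interval},\ x\in I\}\bigr).
\]
\item A closed set $K\subseteq\cl E\setminus E$ is \emph{$\eps$-stable} if, for every $y\in K$,
\[
 \rho_\eps(x)=o(|x-y|)\qquad\text{as }x\to y,\ x\in\cl E\setminus K.
\]
\item A family $\II$ of intervals is \emph{thin at $y$} if for every $\Lambda>0$ there is $t>0$ such that $\dist(y,I)\ge\Lambda|I|$ whenever $I\in\II$ and $|I|<t$.
\item An \emph{admissible cover} of $E$ is a family of open intervals with two properties. It is thin at every point outside $E$, and for all $x\in E$ and $\delta>0$ it has a $\delta$-full member of length less than $\delta$ containing $x$.
\end{enumerate}
\end{definition}

Thus $E$ is weakly dense exactly when every $\rho_\eps$ vanishes on $E$.

\begin{theorem}[main result]\label{T:one}
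For a measurable set $E\subseteq\R$, the following are equivalent.
\begin{enumerate}[(a)]
\item $E$ is a $\Lip1$ set.
\item $E$ has an admissible cover.
\item $E$ is a weakly dense $G_\delta$ set and, for each $\eps\in(0,1)$, every point of $\cl E\setminus E$ belongs to an $\eps$-stable set.
\item $E$ is weakly dense and, for each $\eps\in(0,1)$, the set $\cl E\setminus E$ is a countable union of $\eps$-stable sets.
\end{enumerate}
\end{theorem}

Condition (d) has the same form as the characterization of $\lip1$ sets, with the complement of $E$ taking the place of $E$. The criterion is easy to verify for large classes of sets.

\begin{corollary}\label{C:suff}
Every strongly one-sided dense $G_\delta$ set is $\Lip1$. So is every weakly dense set that is both $F_\sigma$ and $G_\delta$.
\end{corollary}

Sets of uniform density type are strongly one-sided dense \cite{BHMV1}, but not conversely \cite{BHMV4}. Hence the first assertion strengthens the main theorem of \cite{BHMV1}. It also shows that a $\lip1$ set is $\Lip1$ as soon as it is $G_\delta$.

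One might hope to replace the stable sets by a density condition to be checked at each point. The next theorem shows that this is impossible.

\begin{theorem}\label{T:trees}
Let $\mathcal T$ be the Polish space of trees on $\N$. There is a Borel subset of $\mathcal T\times\R$ whose sections $E_T$ are weakly dense $G_\delta$ sets, any two of which differ by a null set, such that $E_T$ is $\Lip1$ if and only if $T$ has an infinite branch.
\end{theorem}

The trees with an infinite branch do not form a coanalytic set \cite[Theorem~27.1]{Ke}. Now consider any condition of the form ``$P(E,x)$ holds for all $x$'', where $P$ is a Borel function of $x$, of $\Char_E(x)$, and of the numbers $|E\cap I|$ for rational intervals $I$. It selects a coanalytic set of trees, so it cannot characterize the $\Lip1$ sets among the $G_\delta$ sets.

Once a change of variable is allowed, all density conditions disappear, and arbitrary functions can be treated.

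\begin{theorem}\label{T:top}
For a function $g\colon\R\to[0,\infty]$, the following are equivalent.
\begin{enumerate}[(a)]
\item There are a continuous $f\colon\R\to\R$ and a homeomorphism $h\colon\R\to\R$ with $g=(\Lip f)\circ h$.
\item For every real $c$, the set $\{g\ge c\}$ is $G_\delta$ and the set $\{g>c\}$ has no isolated point.
\end{enumerate}
\end{theorem}

The natural analogue for $\lip$ is false; see Remark~\ref{R:lip}.

\bigskip

We now explain where stable sets come from. Suppose that $\Lip f=\Char_E$. Cover $E$ by short intervals on which the slope of $f$ is close to $\pm1$, and let $K$ be the part of $\cl E$ that they miss. These intervals are nearly full. Since $f'=0$ on $K$, those near a point $y\in K$ are much shorter than their distance from $y$. So if $x$ is near $y$ and $\rho_\eps(x)$ is comparable to $|x-y|$, then $x$ cannot be covered, and it lies in $K$ as well. Points of $K$ thus force further points into $K$, and limits of such points also lie in $K$. Condition (c) says that this process can be kept away from $E$ when it starts from a single point. Lemma~\ref{L:stable} shows that it can then be kept away from $E$ when it starts from any closed subset of $\cl E\setminus E$.

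Both Theorem~\ref{T:one} and Theorem~\ref{T:top} rest on one construction, carried out in Proposition~\ref{P:main}. From admissible covers we extract countably many families of non-overlapping intervals, which we call atoms. Each atom has a level $c$ and a compact subset of nearly full measure on which the slope $c$ is permitted. We process an atom by replacing the current function on it with a tent that has the same increment. Every point of the atom then lies in an interval of slope at least about $c$.

Tents built from $\int\Char_E$, and estimates by the square of the distance from a closed set, were already used in \cite{BHMV1,BHMV2}. Letting the function grow only on chosen compact sets is a device of \cite{RZ}. What is different here is the order of the steps. We do not treat one family after another, because an atom of a later family may contain infinitely many earlier atoms. Instead, we choose all families first, so that intersecting atoms from different families have very different lengths. We then process the atoms in order of decreasing length. Each step is a negligible perturbation at the scale of the steps before it.

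For Theorem~\ref{T:top}, we obtain $h$ from a measure, as is usual in proofs of Maximoff's theorem. The measure is chosen so that suitable level sets of $g$ become $\Lip1$. For Theorem~\ref{T:trees}, we build sets in which the forcing process follows the cofinitely branching trees, or Hechler trees, studied in \cite{Mi}.

\section{Preliminaries}

We write $\N=\{1,2,\dots\}$, $|A|$ for the Lebesgue measure of $A$, and $\dist(x,\emptyset)=\infty$. Intervals are bounded and nondegenerate unless we say otherwise. For an interval $I$, we denote by $\lambda I$ the concentric interval of length $\lambda|I|$, and we put $\Delta_If=f(\sup I)-f(\inf I)$. Two intervals \emph{overlap} if their interiors meet.

Let $f$ be continuous. The slope of $f$ over an interval containing $x$ is a convex combination of the slopes on the two sides of $x$. Hence
\begin{equation}\label{E:Lip}
 \Lip f(x)=\limsup_{|I|\to0,\ x\in I}\frac{|\Delta_If|}{|I|},
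\end{equation}
and by continuity it does not matter whether $I$ runs over closed or over open intervals. It follows that every set $\{\Lip f\ge c\}$ is $G_\delta$. We also use the known fact that $f$ is $c$-Lipschitz on any open interval on which $\lip f\le c$; see \cite{BC} or \cite[Theorem~6.4]{MW}. On such an interval, $|f'|=\lip f=\Lip f$ almost everywhere.

The functions $\rho_\eps$ are upper semicontinuous, and the set $\cl E\setminus E$ has empty interior. The following properties of thinness at a point $y$ are immediate from the definition.
\begin{enumerate}[(T1)]
\item Thinness passes to subfamilies and to finite unions. A family that is locally finite at $y$ is thin at $y$.
\item If every member $I$ of a family contains a point $x$ with $|I|\le|x-y|^2$, then the family is thin at $y$.
\item Suppose that $\II$ is thin at $y$, that $C\ge1$, and that for each $A\in\At$ there is $I\in\II$ with $A\subseteq CI$ and $|A|\ge|I|/C$. Then $\At$ is thin at $y$.
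\end{enumerate}

\begin{lemma}\label{L:select}
Let $K\subseteq\R$ be closed, and let $Y$ be relatively closed in $\R\setminus K$. For each $x\in Y$, let $I_x$ be an open interval containing $x$. Suppose that, for every $y\in K$, we have $|I_x|=o(|x-y|)$ as $x\to y$ in $Y$. Then some subfamily of $\{I_x\}$ covers $Y$ and is thin at every point of $\R$.
\end{lemma}

\begin{proof}
Write $Y$ as the union of a family of compact sets that is locally finite in $\R\setminus K$, and take a finite subcover of each. This gives a set $S\subseteq Y$, with no accumulation point outside $K$, such that $\{I_x\colon x\in S\}$ covers $Y$. If this family were not thin at $y$, there would be a constant $\Lambda$ and distinct points $x_i\in S$ with $|I_{x_i}|\to0$ and $|x_i-y|\le\Lambda|I_{x_i}|$. Then $x_i\to y$, so $y\in K$, and the assumption is contradicted.
\end{proof}

\section{Proofs}

We begin with a covering lemma and the construction of the function. After a lemma on stable sets, we deduce the results of Section~2.

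\begin{lemma}\label{L:cover}
Let $0<\eps<1$, and let $\II$ be a family of open $\eps$-full intervals of length less than $1$ that covers $E$. Then there is a family $\At$ of non-overlapping compact $14\eps$-full intervals such that
\begin{enumerate}[(i)]
\item $\At$ covers $E$ and is locally finite at every point of $E$;
\item for each $A\in\At$ there is $I\in\II$ with $A\subseteq6I$ and $|A|\ge|I|/3$.
\end{enumerate}
If $\II$ is thin at every point outside $E$, then $\At$ is thin at every point of $\R$.
\end{lemma}

\begin{proof}
For $I\in\II$ with $2^{-k-1}\le|I|<2^{-k}$, let $\tilde I$ be the smallest open interval that contains $I$ and has endpoints in $\eps2^{-k-2}\Z$. Then $\tilde I\subseteq2I$, and $\tilde I$ is $2\eps$-full. Let $U$ be the union of the intervals $\tilde I$.

A bounded set meets only finitely many distinct intervals $\tilde I$ of length above a given positive number. So each of them lies in one that is maximal under inclusion. No point lies in infinitely many maximal ones, since almost all of these would be contained in the first. Going through the maximal intervals and discarding superfluous ones one at a time, we therefore obtain a minimal cover $\JJ$ of $U$.

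By minimality, no member of $\JJ$ contains another, and no point lies in three members. Thus each $J\in\JJ$ meets at most two others, one containing its left endpoint and one containing its right endpoint. The members of $\JJ$ consequently form chains, and we can colour them red and blue so that intervals of the same colour are disjoint.

For a blue $J$, let $R_J$ be the part of $J$ not covered by red intervals. It is an interval or a single point. If $|R_J|\ge|J|/3$, we put $\cl{R_J}$ into $\At$; this interval is $6\eps$-full. Otherwise some red neighbour $J'$ covers more than a third of $J$, so that $|R_J|<|J|/3<|J'|$, and we attach $R_J$ to one such $J'$.

For each red $J'$, we put into $\At$ the closure $A$ of the union of $J'$ and the at most two sets attached to it. Then $A$ is an interval, $J'\subseteq A\subseteq3J'$, and
\[
 |A\setminus E|<2\eps\,(|J'|+3|J'|+3|J'|)\le14\eps|A|.
\]
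The members of $\At$ do not overlap, they cover $U$, and they satisfy (ii). Each $J\in\JJ$ meets at most three of them, which gives (i). The last assertion follows from (T1) at points of $E$ and from (T3) at all other points.
\end{proof}

\begin{proposition}\label{P:main}
Let $D\subseteq(0,\infty)$ be nonempty and countable. For $c\in D$, let $E_c$ be a measurable set with an admissible cover, and assume that $E_{c'}\subseteq E_c$ whenever $c<c'$. Put
\[
 g=\sup_{c\in D}c\,\Char_{E_c}.
\]
If $\{g\ge a\}$ is $G_\delta$ for every real $a$, then $g=\Lip f$ for some continuous $f\colon\R\to\R$.
\end{proposition}

\begin{proof}
Let $(c_n)$ be a sequence in $D$ that takes each value in $D$ infinitely often. Put
\[
 M_n=\max\{1,c_1,\dots,c_n\},\qquad \delta_n=\frac{4^{-n}}{M_n},\qquad \kappa_n=\frac1{n+3}.
\]
The sets $\{g<a\}$ are $F_\sigma$. So there are closed sets $F_j$ and numbers $a_j>0$, $j\in\N$, such that $F_j\subseteq\{g<a_j\}$ and such that, whenever $g(y)<a$, we have $y\in F_j$ and $a_j<a$ for some $j$.

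\medskip
\emph{Claim 1:} There are families $\At_n$, $n\in\N$, of non-overlapping compact intervals with the following properties.
\begin{enumerate}[(A1)]
\item $\At_n$ covers $E_{c_n}$, is locally finite at the points of $E_{c_n}$, and is thin at every point of $\R$. Its members are $\kappa_n^2$-full in $E_{c_n}$.
\item If $A\in\At_n$, then $M_n\sqrt{|A|}\le1$. Moreover, $M_n\sqrt{|A|}\le\dist(A,F_j)$ for all $j\le n$ with $a_j\le c_n$.
\item If $m<n$ and $A\in\At_n$ meets $B\in\At_m$, then either $|A|\le\delta_n|B|$, or else $|B|\le\delta_n|A|$ and $c_m>c_n$.
\end{enumerate}

Suppose that the families $\At_m$ with $m<n$ have been chosen, and fix $x\in E_{c_n}$. We show that if an interval $I\ni x$ is short enough, then every interval $A\subseteq6I$ with $|A|\ge|I|/3$ satisfies (A2) and (A3). For (A2) this is clear, because $g(x)\ge c_n$ and hence $x\notin F_j$ when $a_j\le c_n$.

For (A3), fix $m<n$. If $c_m\le c_n$, then $x\in E_{c_m}$, so $\At_m$ is locally finite at $x$, and the first alternative holds when $I$ is short. If $c_m>c_n$, we use thinness. There is $t>0$ such that $\dist(x,B)\ge18|B|/\delta_n$ for all $B\in\At_m$ with $|B|<t$. If such a $B$ meets $A$, then $\dist(x,B)\le6|I|\le18|A|$, so $|B|\le\delta_n|A|$. For the $B$ with $|B|\ge t$, the first alternative holds when $I$ is short.

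For each $x\in E_{c_n}$, choose such a short interval $I\ni x$ from the admissible cover of $E_{c_n}$, taking it to be $\kappa_n^2/14$-full and of length less than $1$. Lemma~\ref{L:cover}, applied to these intervals, gives $\At_n$. This proves Claim~1.

\medskip
We call the members of the families $\At_n$ \emph{atoms}. By (A3), an atom belongs to only one family. The \emph{level} of $A\in\At_n$ is $c(A)=c_n$, and we fix a compact set $H_A\subseteq A\cap E_{c_n}$ with $|A\setminus H_A|<\kappa_n^2|A|$. The \emph{generation} of $A$ is the number $k\in\N$ with $2^{-k}<|A|\le2^{1-k}$. By (A3), atoms of the same generation do not overlap. In particular, each generation is a locally finite family.

Let $\psi_0=0$, and let $\psi_k$ be the maximum of $0$ and the functions $c(A)\Char_{H_A}$, where $A$ runs over the atoms of generation at most $k$. Each $\psi_k$ is locally bounded. Starting with $f_0=0$, we define locally Lipschitz functions $f_k$ such that
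\begin{equation}\label{E:der}
 |f_k'|=\psi_k\quad\text{almost everywhere.}
\end{equation}
Outside the interiors of the atoms of generation $k$, we put $f_k=f_{k-1}$. If $A=[p,q]$ is an atom of generation $k$, then $|\Delta_Af_{k-1}|\le\int_A\psi_k$. So there is $s\in A$ with
\[
 \int_p^s\psi_k-\int_s^q\psi_k=\Delta_Af_{k-1}.
\]
We define $f_k$ on $A$ by $f_k(p)=f_{k-1}(p)$, by $f_k'=\psi_k$ on $[p,s]$, and by $f_k'=-\psi_k$ on $[s,q]$. Then $f_k(q)=f_{k-1}(q)$, and \eqref{E:der} holds.

For an atom $A$, let $\gamma(A)$ be the largest level of an atom $B$ that meets $A$ and has $|B|\ge|A|$. If $A$ is of generation $k$, then $\psi_k\le\gamma(A)$ on the interior of $A$. Hence $|f_k-f_{k-1}|\le2\gamma(A)|A|$ on $A$. Moreover,
\begin{equation}\label{E:gamma}
 \gamma(A)\le M_n\qquad\text{for }A\in\At_n.
\end{equation}
Indeed, suppose that $B\in\At_m$ meets $A$ and $|B|\ge|A|$. If $m\le n$, then $c_m\le M_n$. If $m>n$, then (A3) gives $c_m<c_n$.

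By \eqref{E:gamma} and (A2), we have $\gamma(A)|A|\le\sqrt{|A|}$. Therefore $(f_k)$ converges uniformly to a continuous function $f$, and
\begin{equation}\label{E:tail}
 |f(z)-f_k(z)|\le2\sum\gamma(A)|A|,
\end{equation}
where the sum runs over the atoms $A$ of generation greater than $k$ that contain $z$ in their interior. This sum has at most one term from each generation and at most one from each family.

\medskip
\emph{Claim 2:} $\Lip f\ge g$.

Let $c\in D$ and $x\in E_c$. Take $n$ with $c_n=c$ and an atom $A=[p,q]\in\At_n$ containing $x$. Let $k$ be its generation, and write $\kappa=\kappa_n$.

Let $z\in A$, and let $A'\in\At_m$ be an atom occurring in \eqref{E:tail}. It is shorter than $A$ and overlaps it. Hence $m\ne n$, and $|A'|\le\delta_{\max\{m,n\}}|A|$ by (A3). Together with \eqref{E:gamma}, this gives $\gamma(A')|A'|\le2^{-m-n}|A|$. Summing over $m$, we obtain
\begin{equation}\label{E:protect}
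 |f-f_k|\le2^{1-n}|A|\quad\text{on }A.
\end{equation}

Let $S$ be one of the sets $[p,s]$ and $[s,q]$ that contains $x$, and put $w=\int_S\psi_k=|\Delta_Sf_k|$. Recall that $\psi_k\ge c$ on $H_A$. If $w\ge\kappa c|A|$, then
\[
 c|S|\le w+\kappa^2c|A|\le(1+\kappa)w .
\]
For large $n$, the estimate \eqref{E:protect} then yields
\[
 |\Delta_Sf|\ge w\Bigl(1-\frac{2^{2-n}}{\kappa c}\Bigr)\ge\frac{c|S|}{1+\kappa}\Bigl(1-\frac{2^{2-n}}{\kappa c}\Bigr).
\]
If instead $w<\kappa c|A|$, we use the whole atom:
\[
 |\Delta_Af|\ge\int_A\psi_k-2w-2^{2-n}|A|\ge\bigl((1-\kappa^2-2\kappa)c-2^{2-n}\bigr)|A|.
\]
Now let $n\to\infty$ through the indices with $c_n=c$. Then $\kappa_n\to0$ and $2^{-n}/\kappa_n\to0$, and $|A|\to0$ by the next observation. The atoms obtained for different $n$ all contain $x$, so they belong to different generations. By \eqref{E:Lip}, we get $\Lip f(x)\ge c$, which proves Claim~2.

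\medskip
\emph{Claim 3:} $\Lip f\le g$.

Let $g(y)<a<\infty$. Choose $j$ with $y\in F_j$ and $a_j<a$, and put $M=\max\{a,M_j\}$. Call an atom \emph{high} if its level exceeds $a$. By (A2),
\begin{equation}\label{E:high}
 M_n\sqrt{|B|}\le\dist(y,B)\qquad\text{for every high }B\in\At_n\text{ with }n\ge j.
\end{equation}
Fix $\theta\in(0,1)$. Let $r=|x-y|>0$ be small, and choose $k$ with $2^{-k}\le\theta r<2^{1-k}$.

We first show that $\psi_k\le a$ on $V=[y-r,y+r]$ if $r$ is small enough. Atoms of generation at most $k$ are longer than $\theta r/2$. A high atom from a family $\At_n$ with $n\ge j$ that meets $V$ has length at most $r^2$ by \eqref{E:high}, so it is not among them. The union of the families $\At_n$ with $n<j$ is thin at $y$. Hence there is $t>0$, independent of $r$, such that those of its members that are shorter than $t$ and meet $V$ have length at most $\theta r/2$. This leaves finitely many high atoms $B$ near $y$, namely those of length at least $t$. For each of them, the compact set $H_B$ lies in $\{g>a\}$ and so does not contain $y$. It therefore misses $V$ when $r$ is small. Thus $\psi_k\le a$ on $V$, and
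\[
 |f_k(x)-f_k(y)|\le ar.
\]

Next let $z\in\{x,y\}$, and let $A$ be an atom occurring in \eqref{E:tail}, so that $|A|\le2^{-k}\le r$. We have $\gamma(A)=c(B)$ for some atom $B$ with $|B|\ge|A|$ and $\dist(y,B)\le2r$. Either $c(B)\le M$, or \eqref{E:high} applies to $B$ and gives $c(B)\sqrt{|A|}\le2r$. In both cases,
\[
 \gamma(A)|A|\le M|A|+2r\sqrt{|A|}.
\]
Since each generation contributes at most one atom, $\sum|A|\le2^{1-k}\le2\theta r$ and $\sum\sqrt{|A|}\le4\sqrt r$. Altogether,
\[
 |f(x)-f(y)|\le ar+8M\theta r+32r^{3/2}.
\]
Letting $r\to0$, then $\theta\to0$, and finally $a\to g(y)$, we obtain Claim~3 and the proposition.
\end{proof}

\begin{lemma}\label{L:stable}
Let $E$ be weakly dense, let $\eps>0$, and let $C\subseteq\cl E\setminus E$ be closed. If every point of $C$ belongs to an $\eps$-stable set, then $C$ is contained in an $\eps$-stable set.
\end{lemma}

\begin{proof}
We drop $\eps$ from the notation and assume $C\ne\emptyset$. Finite unions of stable sets are stable. If $K$ is stable and $p,q\notin K$, then $K\cap[p,q]$ is stable. Since stable sets have empty interior, a subset of a compact interval $W$ that lies in a stable set also lies in a stable subset of $2W$.

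Write $\R\setminus C$ as the union of a family of compact intervals $W$ that is locally finite in $\R\setminus C$ and satisfies $|W|\le\frac12\dist(W,C)$. The intervals $2W$ are then also locally finite in $\R\setminus C$. For each $W$ and each of the finitely many integers $k\ge0$ with $2^{-k}\ge\dist(W,C)^2$, put
\[
 S_{W,k}=\{x\in W\cap\cl E\colon\rho(x)\ge2^{-k}\}.
\]
Whenever $S_{W,k}$ is contained in a stable set, choose such a set inside $2W$. Let $K$ be the union of $C$ and all the chosen sets. It is a closed subset of $\cl E\setminus E$, and the condition of stability holds at all points of the chosen sets. It remains to check it at a point $y\in C$.

Let $K_y$ be a stable set containing $y$, and consider $x\in\cl E\setminus K$. We may assume that $\rho(x)>2|x-y|^2$, since the other points cause no problem. Choose $W\ni x$ and $k\ge0$ with $2^{-k}\le\rho(x)<2^{1-k}$. Then $2^{-k}>\dist(W,C)^2$ and $x\in S_{W,k}\setminus K$. So $S_{W,k}$ is contained in no stable set, and in particular it has a point $x'\notin K_y$. We have $|x'-y|\le2|x-y|$ and $\rho(x)<2\rho(x')$. As $x\to y$, the stability of $K_y$ gives $\rho(x')=o(|x'-y|)$. Hence $\rho(x)=o(|x-y|)$.
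\end{proof}

We can now prove the results of Section~2.

\begin{proof}[Proof of Theorem~\ref{T:one}]
(a)$\Rightarrow$(b). Let $\Lip f=\Char_E$. Then $f$ is Lipschitz and $|f'|=\Char_E$ almost everywhere, so $|\Delta_If|\le|E\cap I|$ for all intervals $I$. Let $\II$ consist of the open intervals with $|\Delta_If|>|I|/2$. By \eqref{E:Lip}, each $x\in E$ lies in arbitrarily short open intervals with $|\Delta_If|>(1-\delta)|I|$. For $\delta<1/2$, these are $\delta$-full members of $\II$. If $y\notin E$, then $f'(y)=0$. So for every $\Lambda$, we have $\Delta_If=o(|I|)$ as $|I|\to0$ subject to $\dist(y,I)<\Lambda|I|$. Hence $\II$ is thin at $y$.

(b)$\Rightarrow$(a). Let $\II$ be an admissible cover. The set
\[
 E=\bigcap_{n=1}^\infty\bigcup\{I\in\II\colon|I|<1/n\}
\]
is $G_\delta$, and Proposition~\ref{P:main} applies with $D=\{1\}$.

(b)$\Rightarrow$(c). We have just seen that $E$ is $G_\delta$, and it is clearly weakly dense. Fix $\eps\in(0,1)$ and $y_0\in\cl E\setminus E$. Choose $t\in(0,1)$ such that $y_0\notin12I$ for all $I\in\II$ with $|I|<t$. Applying Lemma~\ref{L:cover} to the $\eps/28$-full members of $\II$ that are shorter than $t$, we get a family $\At$ of $\eps/2$-full intervals. Enlarge each $A\in\At$ to an open $\eps$-full interval $A'\subseteq2A$ whose endpoints do not lie in $\cl E\setminus E$. The set
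\[
 K=\cl E\setminus\bigcup_{A\in\At}A'
\]
is closed, is disjoint from $E$, and contains $y_0$.

Let $y\in K$, and let $x_i\to y$ with $x_i\in\cl E\setminus K$, say $x_i\in A_i'$. Since $y$ is not in the closure of any $A'$, each $A\in\At$ occurs only finitely often among the $A_i$. The members of $\At$ do not overlap and have bounded length, so $|A_i|\to0$. By (T3), the family of the intervals $A'$ is thin at $y$. Therefore $\rho_\eps(x_i)\le|A_i'|=o(|x_i-y|)$, and $K$ is $\eps$-stable.

(c)$\Rightarrow$(b). Write $\R\setminus E$ as the union of an increasing sequence of closed sets $F_n$. Fix $n$, and put $\eps=1/(n+1)$ and $\eta(x)=\min\{\eps,\dist(x,F_n)^2\}$. The set $\{x\in\cl E\colon\rho_\eps(x)\ge\eta(x)\}$ is closed and disjoint from $E$. By Lemma~\ref{L:stable}, it is contained in an $\eps$-stable set $K$. For each $x\in\cl E\setminus K$, we can choose an open $\eps$-full interval $I_x\ni x$ with
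\[
 |I_x|<\min\{\eta(x),\ \rho_\eps(x)+\dist(x,K)^2\}.
\]
As $K$ is stable, Lemma~\ref{L:select} gives a subfamily $\II_n$ that covers $E$ and is thin at every point.

Let $y\in F_m$. The family $\bigcup_{n\ge m}\II_n$ is thin at $y$ by (T2). Hence $\bigcup_n\II_n$ is thin at $y$ by (T1), and it is an admissible cover.

(c)$\Leftrightarrow$(d). If (c) holds, then $\cl E\setminus E$ is $F_\sigma$, and Lemma~\ref{L:stable} gives (d). If (d) holds, then $\cl E\setminus E$ is $F_\sigma$, so $E$ is $G_\delta$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:suff}]
In both cases, for each $\eps\in(0,1)$, the set $E$ is covered by countably many closed sets on which $\rho_\eps=0$. This is obvious if $E$ is weakly dense and $F_\sigma$. If $E$ is strongly one-sided dense, we take, for $k\in\N$, the set of all $x$ such that
\[
 \max\{|E\cap(x-r,x)|,\ |E\cap(x,x+r)|\}\ge(1-\eps/2)r\quad\text{for all }r\in(0,1/k).
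\]

List as $(\eps_n,Y_n)$ all pairs consisting of a number $\eps\in\{\frac12,\frac13,\dots\}$ and one of the closed sets belonging to it. Write $\R\setminus E$ as an increasing union of closed sets $F_n$. For $x\in Y_n\setminus F_n$, choose an open $\eps_n$-full interval containing $x$ of length less than $\min\{\eps_n,\dist(x,F_n)^2\}$. By Lemma~\ref{L:select}, some family $\II_n$ of these intervals covers $Y_n\setminus F_n$ and is thin at every point. As in the preceding proof, (T1) and (T2) show that $\bigcup_n\II_n$ is an admissible cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:trees}]
For a finite sequence $s$ of natural numbers, let $b_s$ be $10$ plus the sum of its entries, and let $sm$ denote $s$ followed by $m$. Put $x_\emptyset=0$ and $r_\emptyset=1$. For $t=sm$, define
\begin{gather*}
 d_t=4^{-m}r_s,\qquad x_t=x_s+d_t,\qquad r_t=d_t/b_s^2,\\
 J_t=[x_t-d_t/b_s,\ x_t-r_t],\qquad L_t=[x_t-d_t/b_s,\ x_t+r_t].
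\end{gather*}
Then
\begin{equation}\label{E:blocks}
 L_{sm}\subseteq[x_s+0.9\,d_{sm},\ x_s+1.01\,d_{sm}]\subseteq(x_s,\ x_s+r_s).
\end{equation}
For fixed $s$, the intervals $L_{sm}$ are thus pairwise disjoint and accumulate only at $x_s$. For $s\ne\emptyset$, they lie in $L_s\setminus J_s$, and their total length is less than $|L_s|/2$.

For $\alpha\in\N^\N$, let $x_\alpha$ be the common point of the intervals $L_t$, where $t$ runs over the nonempty initial segments of $\alpha$. The set $P$ of all points $x_s$ and $x_\alpha$ is compact and null, and each $P\cap L_t$ is relatively open in $P$. The map $\alpha\mapsto x_\alpha$ is a homeomorphism of $\N^\N$ onto the complement of a countable set in $P$.

For a tree $T$, let $H_T$ be the set of those $\alpha$ for which there are no integer $k\ge0$ and infinite branch $\beta$ of $T$ with $\alpha_{k+i}\ge\beta_i$ for all $i$. By K\"onig's lemma, $\alpha\in H_T$ if and only if for each $k$ there is $n$ such that no $u\in T$ of length $n$ satisfies $u_i\le\alpha_{k+i}$ for all $i\le n$. So $\{(T,\alpha)\colon\alpha\in H_T\}$ is $G_\delta$. We put
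\[
 E=E_T=\bigcup_{t\ne\emptyset}J_t\cup\{x_\alpha\colon\alpha\in H_T\}.
\]
These sets are the sections of a Borel set, and they differ only inside the null set $P$. Moreover, $\cl E\setminus E=P\setminus\{x_\alpha\colon\alpha\in H_T\}$ is $F_\sigma$, so $E$ is $G_\delta$.

We need two estimates. The interior of $L_{sm}$ is $2/b_s$-full and contains $P\cap L_{sm}$. Hence
\begin{equation}\label{E:upper}
 \rho_\eps(x)\le2d_{sm}/b_s\qquad\text{if }x\in P\cap L_{sm}\text{ and }b_s\ge2/\eps .
\end{equation}
In particular, $E$ is weakly dense. Next let $t\ne\emptyset$, and let $I\ni x_t$ be an open interval with $|I|<r_t$. Then $E\cap I\subseteq\bigcup_mL_{tm}$. By \eqref{E:blocks}, each $L_{tm}$ that meets $I$ has $0.9\,d_{tm}<|I|$ and length at most $0.11\,d_{tm}$. Summing a geometric series gives $|E\cap I|<|I|/2$. Therefore
\begin{equation}\label{E:lower}
 \rho_{1/2}(x_{sm})\ge r_{sm}=|x_{sm}-x_s|/b_s^2 .
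\end{equation}

Suppose that $T$ has no infinite branch, so that $H_T=\N^\N$. Assume that a $\frac12$-stable set $K$ contains $x_\emptyset$. By \eqref{E:lower}, if $x_s\in K$, then $x_{sm}\in K$ for all large $m$. Being closed, $K$ then contains some $x_\alpha$. This is impossible, as $x_\alpha\in E$. By Theorem~\ref{T:one}, the set $E$ is not $\Lip1$.

Now suppose that $T$ has an infinite branch. Given such a branch $\beta$ and a finite sequence $s$, let $K$ be the set of the points of $P$ whose index is $s$ followed by an empty, finite or infinite sequence $u$ with $u_i\ge\beta_i$ for all its entries. Then $K$ is closed and disjoint from $E$, and the sets of this form cover $\cl E\setminus E$. It suffices to show that $K$ is $\eps$-stable for every $\eps$. Let $y\in K$, and let $x\to y$ in $\cl E\setminus K$. Since $\rho_\eps=0$ on $E$, we may assume that $x\in P$.

If $y=x_t$ with $t$ finite, then $x\in L_{tm}$ with $m\to\infty$. For large $m$ we have $x_{tm}\in K$, so $x$ lies in some $L_{tmm'}$. Then \eqref{E:upper} gives $\rho_\eps(x)\le2d_{tm}/b_{tm}$, while $|x-y|\ge0.9\,d_{tm}$ and $b_{tm}\to\infty$.

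If $y=x_\alpha$, let $t$ be the longest initial segment of $\alpha$ with $x\in L_t$. Its length tends to infinity, so $b_t\to\infty$ and eventually $x_t\in K$. Thus $x$ lies in some $L_{tm}$, and $y$ lies in $L_{tm'}$ for some $m'\ne m$. Now \eqref{E:blocks} gives $|x-y|\ge d_{tm}/2$, and \eqref{E:upper} gives $\rho_\eps(x)\le2d_{tm}/b_t$.

In both cases $\rho_\eps(x)=o(|x-y|)$. By Theorem~\ref{T:one}, the set $E$ is $\Lip1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:top}]
Condition (b) is invariant under homeomorphisms, and the sets $\{\Lip f\ge c\}$ are $G_\delta$. If $\Lip f\le c$ on a punctured neighbourhood of $x$, then $f$ is $c$-Lipschitz near $x$, so $\Lip f(x)\le c$. This proves (a)$\Rightarrow$(b).

Assume (b), and let $D$ be the set of positive rationals. For $c\in D$, put
\[
 X_c=\cl{\{g>c\}},\qquad E_c=X_c\cap\{g\ge c\}.
\]
The closed set $X_c$ has no isolated points, and $E_c$ is a dense $G_\delta$ subset of it. Since $\{g>c\}\subseteq E_c\subseteq\{g\ge c\}$, the sets $E_c$ decrease as $c$ increases, and $g=\sup_{c\in D}c\,\Char_{E_c}$.

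Put $X_0=\R$ and $N=\bigcup_{b\in D}(X_b\setminus E_b)$. We claim that $N\cap X_c$ is meagre in $X_c$ for each $c\in D\cup\{0\}$. Indeed, if $b\le c$, then $X_c\setminus E_b\subseteq X_c\setminus E_c$, which is meagre in $X_c$. If $b>c$, then $X_b\setminus E_b$ is meagre in $X_b$, and hence in the larger set $X_c$. It follows that if an open interval $I$ meets $X_c$, then $(I\cap X_c)\setminus N$ contains a Cantor set. So this set carries a nonatomic probability measure.

We now construct a measure $\mu=\sum_{n\ge0}\mu_n$ from nonatomic Borel measures that vanish on $N$. Using the case $c=0$, choose $\mu_0$ to be locally finite, positive on every interval, and infinite on both half-lines.

Enumerate $D\times\N$, and let $(c,m)$ be the $n$-th pair. Suppose that $\nu=\mu_0+\dots+\mu_{n-1}$ and a number $\eta_n>0$ have been chosen. Cover $X_c\cap[-m,m]$ by finitely many open intervals $I$ of length less than $1/m$ that meet this set, with no point lying in more than two of them. The $\nu$-measure of
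\[
 \{x\in[-m-1,m+1]\colon0<\dist(x,X_c)<t\}
\]
tends to $0$ with $t$. So we can take the intervals so short that $\sum_I\nu(I\setminus X_c)<\eta_n/m$. Then there is a nonatomic measure $\mu_n$, concentrated on $X_c\setminus N$ and of total mass less than $\eta_n$, such that $\mu_n(I)>m\,\nu(I\setminus X_c)$ for each of these intervals. As $X_c\setminus E_c\subseteq N$, we obtain
\[
 (\nu+\mu_n)(I\setminus E_c)=\nu(I\setminus X_c)<\frac{(\nu+\mu_n)(I)}{m}.
\]
Each step produces finitely many such strict inequalities. We let the numbers $\eta_n$ decrease so quickly that $\sum\eta_n<\infty$ and that all these inequalities remain true for $\mu$. That is, $\mu(I\setminus E_c)<\mu(I)/m$ for all the intervals chosen for the pair $(c,m)$.

Define $h(x)=\mu([0,x])$ for $x\ge0$ and $h(x)=-\mu([x,0])$ for $x<0$. This is a homeomorphism of $\R$, and $|h(B)|=\mu(B)$ for Borel sets $B$. By construction, for every $\eps>0$, each point of $h(X_c)$ lies in arbitrarily short open intervals that are $\eps$-full in $h(E_c)$. So the functions $\rho_\eps$ of the $G_\delta$ set $h(E_c)$ vanish on its whole closure $h(X_c)$. Condition (c) of Theorem~\ref{T:one} then holds with one-point stable sets, and $h(E_c)$ has an admissible cover. Proposition~\ref{P:main} gives a continuous $f$ with
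\[
 \Lip f=\sup_{c\in D}c\,\Char_{h(E_c)}=g\circ h^{-1}.\qedhere
\]
\end{proof}

\begin{remark}\label{R:lip}
Open sets are $\Lip1$. So by Theorem~\ref{T:one} and Proposition~\ref{P:main}, every lower semicontinuous $g\colon\R\to[0,\infty]$ is of the form $\Lip f$. For $\lip$, this fails even after a change of variable, although the sets $\{g>c\}$ are open and so present no obstacle of Borel type or of isolated points.

Let $g(x)=1-1/(10n)$ if $x$ is rational with denominator $n$ in lowest terms, and let $g(x)=1$ otherwise. Suppose that $g=(\lip f)\circ h$. Then $f$ is $1$-Lipschitz and $|f'|=1$ almost everywhere. Since $\lip f<1$ on a dense set, $f$ is monotone on no interval. As $\lip f\ge0.9$, Baire's theorem gives an open interval $U$ and $\delta>0$ with
\[
 \sup_{|y-x|\le r}|f(y)-f(x)|\ge0.8\,r\qquad\text{for }x\in U\text{ and }0<r<\delta .
\]
Replacing $f$ by $-f$ if necessary, choose $x_0\in U$ with $f'(x_0)=1$. Then choose $x_1\in U\cap(x_0,x_0+\delta)$ such that $f(x_0)<f\le f(x_1)$ on $(x_0,x_1]$.

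Let $(p,p')$ be a component of the nonempty open set of those $x\in(x_0,x_1)$ for which $f(x)<\max_{[x_0,x]}f$. Then $f(p)=f(p')=\max_{[x_0,p']}f$. Let $q$ minimize $f$ on $[p,p']$, and put $r=f(p)-f(q)$, so that $0<r<p-x_0<\delta$. Take $x\in(p,q)$ with $f(x)=f(p)-r/2$. Because $f$ is $1$-Lipschitz, we have $[x-r,x+r]\subseteq[p-r/2,p']$, and $f(p)-r\le f\le f(p)$ on the latter interval. So the supremum above is at most $r/2$, a contradiction.
\end{remark}

\end{document}
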